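\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Optimal projection sideband cooling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that projection sideband cooling can halve an atom's vibrational quantum number with each optical pumping pulse, instead of lowering it by one. Without recoil this exactly halves the temperature, which is optimal for a two-level atom at every temperature. With Gaussian recoil and heating, we find the largest ground state occupation that any protocol can reach along one axis with a given number of pumping pulses, and a microwave sequence that reaches it. In 3D, halving cools atoms with $\bar n$ quanta per axis using an asymptotically optimal $3\log_2\bar n+O(1)$ pumping pulses, at any fixed Gaussian recoil. A variant does so in a time of order $\bar n^{1/3}$.
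\end{abstract}
\maketitle

Every laser cooling method has an irreversible step, and that step limits what the method can do. In pulsed sideband cooling it is optical pumping. Li, Corcovilos, Wang and Weiss \cite{Li} combined optical pumping with microwave transitions between displaced lattices \cite{Forster,Belmechri} to put 76\% of weakly bound Cs atoms in their 3D vibrational ground states. Ground state occupations $P_0$ near 90\% followed in tweezers \cite{Kaufman} and in large-spacing lattices \cite{Kumar}, and more recent methods add measurements or ancilla atoms \cite{Shaw,Tsai}. The sequence of Ref.~\cite{Li} removes one quantum per pumping pulse, so its length is proportional to the initial mean quantum number $\bar n$. Here we show that the same controls can make the number of pumping pulses logarithmic in $\bar n$, with the best possible coefficient. We also solve the optimal control problem for one axis exactly, with Gaussian recoil and heating included.

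Higher order sidebands are a standard way to remove several quanta at once, with pulse sequences that are usually optimized numerically \cite{Wan,Yu,Rasmusson}. The closest earlier result on efficiency is the modular variable cooling of de Neeve \emph{et al.} \cite{deNeeve}. For $\bar n\gg1$ it multiplies the energy by 0.632 for every two pumping pulses. Those authors noted that entropy permits a factor of $1/4$, and left the gap open. We close it at all temperatures. Our bounds use majorization, as in algorithmic cooling \cite{Schulman,Clivaz} and the optimal control of few-level systems \cite{Sklarz,Malvetti}. What allows us to include recoil is a theorem on Gaussian channels due to De Palma, Trevisan and Giovannetti \cite{DePalma}.

We consider one atom in a harmonic well, with a sublevel $g$ that is dark to the pumping light and a sublevel $a$ that is bright. In Ref.~\cite{Li} these are $F=4$, $m_F=-4$ and $F=3$, $m_F=-3$. The atom starts in $g$. A \emph{step} is a coherent evolution of spin and motion, followed by one pumping pulse that returns $a$ to $g$. A \emph{cycle} is three steps, one for each axis. The photon recoils in one pumping event add up to a random displacement in phase space \cite{Wallentowitz}, which we call a kick. We take its phases on the three axes to be uniform and independent. A kick adds on average $\epsilon_i$ quanta to axis $i$, and $\epsilon=\sum_i\epsilon_i$. A Gaussian kick is a displacement whose complex amplitudes are independent and normally distributed. It turns a thermal state with mean $\bar n_i$ into one with mean $\bar n_i+\epsilon_i$.

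When the $g$ and $a$ wells are displaced by $\alpha$, in coherent state units, the $k$th sideband couples $|g,m+k\rangle$ to $|a,m\rangle$ with an amplitude proportional to
\begin{equation}
c_m(\alpha)=\sqrt{\frac{m!}{(m+k)!}}\;\alpha^k e^{-\alpha^2/2}L_m^{(k)}(\alpha^2).
\label{fc}
\end{equation}
On any finite set of levels, these amplitudes are nonzero for all but finitely many $\alpha$. An adiabatic fast passage (AFP) pulse then exchanges all of these pairs at once. Until we discuss durations, we work in the resolved sideband and adiabatic limits and take level cutoffs to be large. For a fixed number of steps, the resulting errors can be made arbitrarily small.

The halving sequence is as follows. Apply AFP pulses to the sidebands $k=K,K-1,\dots,1$, in that order, and then pump (Table~\ref{tab}). An atom in $|g,n\rangle$ with $1\le n\le K$ is unaffected until pulse $k=n$ takes it to $|a,0\rangle$. If it is in $|a,j\rangle$ after pulse $n-2j$, the next pulse takes it to $|g,n-j-1\rangle$, and the one after that to $|a,j+1\rangle$. Stopping after $k=1$ gives, for all $n\le K$,
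\begin{equation}
|g,2m\rangle\to|g,m\rangle,\qquad |g,2m+1\rangle\to|a,m\rangle .
\label{halve}
\end{equation}
The last binary digit of $n$ moves into the spin, where pumping erases it. The ground state is never driven. The two-pulse sequence of Ref.~\cite{Li} is the case $K=2$.

\begin{table}
\caption{\label{tab}The halving sequence for $K=4$. Each column gives the state after the pulse on sideband $k$.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
initial & $k=4$ & $k=3$ & $k=2$ & $k=1$\\ \hline
$g,0$ & $g,0$ & $g,0$ & $g,0$ & $g,0$\\
$g,1$ & $g,1$ & $g,1$ & $g,1$ & $a,0$\\
$g,2$ & $g,2$ & $g,2$ & $a,0$ & $g,1$\\
$g,3$ & $g,3$ & $a,0$ & $g,2$ & $a,1$\\
$g,4$ & $a,0$ & $g,3$ & $a,1$ & $g,2$
\end{tabular}
\end{ruledtabular}
\end{table}

A thermal state has populations $(1-q)q^n$, with $q=\bar n/(1+\bar n)$. Its even and odd parts are both mapped to thermal states with parameter $q^2$. Without recoil, each step therefore halves the temperature:
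\begin{equation}
\bar n\to\frac{\bar n^2}{2\bar n+1},\qquad P_0(R)=1-q^{2^R}
\label{thermal}
\end{equation}
for one axis after $R$ steps. Two steps multiply $\bar n$ by less than $1/4$. Lowering $n$ by one per step gives only $P_0=1-q^{R+1}$.

We now ask for the best that any protocol can do along one axis. We allow an arbitrary unitary on that axis and the spin in every step. We also allow the controller to learn whether the atom was pumped and to adapt later steps, although no atoms may be discarded. Let $T_g$ be the matrix of vibrational transition probabilities for an atom that stays dark, which describes background heating. Let $T_a$ be the matrix for a pumped atom, which includes recoil. We assume that each arises from a Gaussian kick, or from any mixture of Gaussian kicks of different strengths. Define the sequences
\begin{equation}
\begin{split}
e^{(0)}&=(1,0,0,\dots),\\
e^{(j+1)}&=\operatorname{sort}\big(T_g e^{(j)},\,T_a e^{(j)}\big),
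\end{split}
\label{rec}
\end{equation}
where ``sort'' merges two lists into a single decreasing list. If the initial populations $\rho_n$ decrease with $n$, the optimum after $R$ steps is exactly
\begin{equation}
P_0^{\max}(R)=\sum_{n\ge0}\rho_n\,e_n^{(R)}
\label{opt}
\end{equation}
(Supplemental Note 1). The recursion also specifies the protocol. With $j+1$ steps remaining, send $|g,n\rangle$ to the state $|g,m\rangle$ or $|a,m\rangle$ whose entry occupies place $n$ in the merged list. Lattice shifts and resonant microwave pulses suffice to do this. The protocol is the same at every temperature and makes no measurements. Squeezing, coherent superpositions and feedback on the spin cannot improve on it.

Without recoil or heating, $e^{(R)}$ consists of $2^R$ ones followed by zeros, so Eq.~(\ref{thermal}) is optimal. The same argument shows that halving maximizes the population of the lowest $k$ levels for every $k$ and $R$. It therefore also minimizes the energy after every step. (Single pulses on sidebands $2^{R-1},\dots,2,1$, each followed by pumping, reach the same final $P_0$ in this special case, but do not minimize the energy.)

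In 3D, we halve each axis in turn. Pumping now heats all three axes. Let $S=\sum_i\langle n_i\rangle$, so that $1-P_0\le S$, and let background heating add $h$ quanta per cycle. For any initial populations and any kick distribution with $\epsilon<1$, one cycle gives
\begin{equation}
S\to S'\le\max(\tfrac12,\epsilon)\,S+h
\label{drift}
\end{equation}
(Supplemental Note 2). For $\epsilon\le\frac12$ and $h=0$, the total excitation falls at least twofold in every cycle, recoil included.

Halving also works for arbitrarily weak binding. Take Gaussian kicks of any strength, $h=0$, and a thermal state with $\bar n\ge1$ on each axis. Let $p=\prod_i(1+\epsilon_i)^{-1}$, the probability that pumping from $|a,0\rangle$ leaves the atom in the 3D ground state. Halving reaches $P_0\ge1-\delta$ within
\begin{equation}
R=3\lceil\log_2\bar n\rceil+3\Big\lceil\frac{432}{p}\ln\frac1\delta\Big\rceil
\label{upper}
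\end{equation}
pumping pulses. Every protocol, however it couples the axes, needs
\begin{equation}
R\ge\max\Big\{\log_2[(1-\delta)(1+\bar n)^3],\ \frac{\ln[7/(8\delta)]}{|\ln(1-p)|}\Big\}
\label{lower}
\end{equation}
(Supplemental Note 2). The coefficient of $\log_2\bar n$ is thus exact. For $p,\delta\le\frac12$, the recoil term is optimal up to a universal constant, which we have not tried to minimize.

The gain at weak binding is easiest to see for a single axis with recoil $\epsilon$. After $\lceil\log_2\bar n\rceil$ steps, each halving step removes at least a fraction $1/[4(1+\epsilon)]$ of the remaining excited population. No protocol can sustain a fraction above $1/(1+\epsilon)$. The sequence of Ref.~\cite{Li}, started at $\bar n=\epsilon$, removes exactly $1/(1+\epsilon)^2$.

For a numerical comparison, take $\bar n=6$ per axis, as in Ref.~\cite{Li}. Removing one quantum per cycle gives a $1/e$ time of $1/\ln(7/6)=6.5$ cycles even without recoil, close to the measured 6.8(8). Without recoil or heating, that sequence needs 36 cycles to reach a 3D occupation of 0.99, and halving needs 6. With any recoil $\epsilon\le\frac12$ and $h=0$, Eq.~(\ref{drift}) guarantees 0.99 after 11 cycles. In that experiment a pumping event involved about six absorptions and emissions, with Lamb-Dicke parameter $\eta=0.37$. We estimate $\epsilon\approx6\eta^2\approx0.8$, so doubling the trap frequencies would bring $\epsilon$ below $\frac12$.

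The descending sequence saves pumping pulses, but it still uses of order $\bar n$ microwave pulses. We can remove this cost by making the \emph{curvature} of the potential state dependent. Transfers between wells of different stiffness are an old idea in cyclic and Sisyphus cooling \cite{Pritchard,Taieb}. Here we make the wells concentric and commensurate, with angular frequencies $\nu$ for $g$ and $2\nu$ for $a$. For each integer $r$, all the transitions
\begin{equation}
|g,n=2m+r\rangle\leftrightarrow|a,m\rangle
\label{lines}
\end{equation}
then share one microwave frequency. Parity allows those with $m\equiv r\pmod2$. The four lines $r=-1,0,1,2$ respectively address $n\equiv1,0,3,2\pmod4$, so together they address every level once.

The spatial overlaps $I$ on these lines are large. For $n=0,\dots,4$ they are 0.97, 0.92, 0.23, 0.37 and 0.48. Unlike the amplitudes in Eq.~(\ref{fc}), they never vanish, and at large $n$
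\begin{equation}
I\simeq\tfrac{2\sqrt2}{3}\,\mathrm{Ai}(0)\,(9/n)^{1/3}\approx0.70\,n^{-1/3}
\label{overlap}
\end{equation}
(Supplemental Note 3).

A fast step uses these lines and a third sublevel $b$ for temporary storage. First stiffen the $a$ well, apply AFP pulses to $r=1$ and $2$, restore the well, and move $a$ to $b$ with a carrier pulse. Next stiffen the well again, apply AFP pulses to $r=-1$ and $0$, and restore it. Finally move $a$ to $g$, move $b$ to $a$, and pump. The result is
\begin{equation}
n=4j+2v+u\ \to\ 2j+u,\qquad u,v\in\{0,1\},
\label{fast}
\end{equation}
and the atom is pumped only if $v=1$. This deletes the second-lowest binary digit of $n$ with four AFP pulses, whatever the temperature. Without recoil, $R-1$ fast steps and one first-sideband step bring every $n<2^R$ to zero, which is again optimal. With Gaussian recoil, we use fast steps while the atom is hot and Eq.~(\ref{halve}) afterward. At fixed $\epsilon_i$ and $\delta$, this takes $3\log_2\bar n+O(1)$ pumping pulses and a total time $O(\bar n^{1/3}/\nu)$. That estimate includes off-resonant coupling and nonadiabatic errors (Supplemental Note 4).

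These results concern a model, and we report no experiment or simulation. They improve on the number of pumping pulses needed to reach a given $P_0$, and they do not set a new measured value of $P_0$. Lattice photon scattering and imperfect AFP transfers will still limit the steady state. Real recoil is only approximately Gaussian; Eq.~(\ref{drift}) does not depend on that approximation, but Eqs.~(\ref{opt}), (\ref{upper}) and (\ref{lower}) do. The fast step needs a fourfold ratio of curvatures, and anharmonic shifts that stay well within the AFP chirp. Halving also has costs. Without recoil it pumps an atom once for each nonzero binary digit of $n$, whereas the sequence of Ref.~\cite{Li} pumps it at most once per axis. For extremely hot atoms, modular variable cooling takes less time, although it uses about three times as many pumping pulses.

In conclusion, state-dependent potentials and microwaves are enough to make each optical pumping pulse as effective as quantum mechanics allows along one axis. For Gaussian recoil, a simple sorting rule gives that limit and the sequence that attains it. In 3D, the number of cooling cycles drops from linear to logarithmic in the temperature, however weakly the atoms are bound. The sequences need no detection or feedback, so they can act on all the sites of a uniform lattice at once.

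\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{Supplemental Material}\end{center}

\noindent\textbf{Note 1. The optimum for one axis.}

For positive trace-class operators, write $X\prec_w Y$ if, for every $k$, the sum of the $k$ largest eigenvalues of $X$ is at most that of $Y$. An operator is \emph{passive} if it is diagonal in $n$ with nonincreasing entries. Let $X^\downarrow$ be the passive operator with the same eigenvalues as $X$, and let $\Pi_k$ project onto the lowest $k$ levels.

The main theorem of Ref.~\cite{DePalma} states that a one-mode gauge-covariant Gaussian channel $\Phi$ maps passive operators to passive operators, and that $\Phi(X)\prec_w\Phi(X^\downarrow)$. Both properties pass to compositions and mixtures. They hold for a Gaussian kick, which is a quantum-limited attenuator followed by a quantum-limited amplifier of gain $1+\epsilon$. A kick channel is also its own dual, because its displacement distribution is symmetric.

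It follows that, for passive $Y$,
\begin{equation}
X\prec_w Y\quad\Longrightarrow\quad\Phi(X)\prec_w\Phi(Y).
\label{mono}
\end{equation}
Indeed, the $k$ largest eigenvalues of $\Phi(X)$ sum to at most
\[
\operatorname{Tr}[\Pi_k\Phi(X^\downarrow)]=\operatorname{Tr}[\Phi(\Pi_k)X^\downarrow]\le\operatorname{Tr}[\Phi(\Pi_k)Y]=\operatorname{Tr}[\Pi_k\Phi(Y)].
\]
The inequality is summation by parts, using the passivity of $\Phi(\Pi_k)$.

\emph{Upper bound.} Fix a protocol and a record of earlier outcomes. With $j$ steps remaining, the probability of ending in the ground state from a motional state $\rho$ has the form $\operatorname{Tr}(\rho E_j)$, with $E_0=|0\rangle\langle0|$. Going back one step gives
\begin{equation}
E_{j+1}=W^\dagger\big[\Phi_g(E_j)\oplus\Phi_a(E_j')\big]W .
\label{back}
\end{equation}
Here the isometry $W$ is the coherent evolution of an atom that starts in $g$, and $\Phi_g$, $\Phi_a$ are the two kick channels. The operators $E_j$ and $E_j'$ describe the continuations after the dark and bright outcomes, which may differ.

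We claim that $E_j\prec_w\operatorname{diag}e^{(j)}$ for every protocol. This is clear for $j=0$. If it holds for $j$, Eq.~(\ref{mono}) bounds the two blocks in Eq.~(\ref{back}) by the nonincreasing lists $T_ge^{(j)}$ and $T_ae^{(j)}$. The $k$ largest eigenvalues of the direct sum consist of the $k_1$ largest from one block and the $k-k_1$ largest from the other, for some $k_1$. Their sum is at most the sum of the first $k$ entries of the merged list. Compression by $W$ cannot increase any ordered eigenvalue, so the claim holds for $j+1$. Finally,
\[
\operatorname{Tr}(\rho E_R)=\sum_{k\ge1}(\rho_{k-1}-\rho_k)\operatorname{Tr}(\Pi_kE_R)\le\sum_n\rho_ne_n^{(R)} .
\]

The proof works equally well with $E_0=\Pi_k$. Without kicks, it then bounds the population of the lowest $k$ levels by $\sum_{n<k2^R}\rho_n$, which halving attains. Since $n=\sum_{k\ge1}(1-\Pi_k)$, halving also minimizes the energy.

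\emph{Attainment.} The protocol described below Eq.~(\ref{opt}) keeps the state diagonal. By induction, its success probability from level $n$ with $j$ steps remaining is $e_n^{(j)}$. It remains to realize its level assignments with microwaves. General controllability of spin-oscillator systems is known \cite{Boscain}, but there is a direct construction here.

After a cutoff, each assignment extends to a permutation of finitely many states. Every such permutation is a product of exchanges of one $|g,n\rangle$ with one $|a,m\rangle$. Take $k=n-m\ge0$; the other case is the same with $g$ and $a$ interchanged. Apply $M$ weak resonant pulses on sideband $k$, with distinct positive shifts $\alpha_l$ and signed areas $A_l$. Change the shift adiabatically between pulses. The phase acquired in doing so is the same for all pairs, and the microwave phase can track it. All the pulses then rotate pair $m'$ about the same axis, through a total angle
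\[
\theta_{m'}=\sum_{l=1}^{M}A_l\,c_{m'}(\alpha_l).
\]
The polynomial $L_{m'}^{(k)}$ has degree $m'$. The matrix $c_{m'}(\alpha_l)$ with $m'<M$ is therefore a Vandermonde matrix up to invertible factors. We can choose the areas so that $\theta_m=\pi$ and all other $\theta_{m'}$ with $m'<M$ vanish. For large enough $M$, this is the required exchange, up to irrelevant phases. Increasing the cutoff and weakening the pulses approaches Eq.~(\ref{opt}) arbitrarily closely.

\medskip\noindent\textbf{Note 2. Recoil in 3D.}

\emph{Equation (\ref{drift}).} Let $\pi_i$ be the probability that $n_i$ is odd just before the step on axis $i$. Then $\pi_i\le\langle n_i\rangle$. Halving lowers $\langle n_i\rangle$ by $(\langle n_i\rangle+\pi_i)/2$, and recoil raises $S$ by $\epsilon\pi_i$. With $\lambda=\max(\frac12,\epsilon)$, the net change is
\[
-\tfrac12\langle n_i\rangle+(\epsilon-\tfrac12)\pi_i\le-(1-\lambda)\langle n_i\rangle .
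\]
Between the start of a cycle and its own step, an axis is only heated. Adding the three steps and the background heating gives $S'\le\lambda S+h$.

\emph{Equation (\ref{upper}).} Consider a product of thermal states with parameters $q_k$ and means $\bar n_k$. A step on axis $i$ splits it into two such products. The even branch has weight $1/(1+q_i)$, and $q_i\to q_i^2$. The odd branch has weight $q_i/(1+q_i)$, and $q_i\to q_i^2$ is followed by $\bar n_k\to\bar n_k+\epsilon_k$ for all $k$. The state is thus always a mixture of thermal products.

Between successive halvings of axis $k$, that axis receives at most three kicks, and each halving reduces $\bar n_k$ at least twofold. After $J$ cycles, and at all later times, every branch therefore has $\bar n_k\le2^{-J}\bar n+6\epsilon_k$. For $J=\lceil\log_2\bar n\rceil$ this gives $1+\bar n_k\le2+6\epsilon_k$.

The even branch contains exactly the ground state population that was present before the step. The odd branch, whose final means we call $\bar n_k'$, adds
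\[
\frac{q_i}{1+q_i}\prod_k\frac1{1+\bar n_k'}\ \ge\ \frac{q_i}{16\prod_k(1+3\epsilon_k)}\ \ge\ \frac{p}{432}\,q_i .
\]
Along every branch, $q_i$ at its own step is at least its value at the start of the cycle. Also $\sum_iq_i\ge1-\prod_i(1-q_i)$. Averaging over branches shows that each further cycle multiplies $1-P_0$ by at most $1-p/432$, which proves Eq.~(\ref{upper}). For one axis, the same argument gives $1+\bar n'\le2+2\epsilon$ and a gain of at least $q/[4(1+\epsilon)]$ per step.

\emph{Equation (\ref{lower}).} Equation (\ref{back}) holds in 3D, now with $\Phi_g$ the identity. It gives $\operatorname{Tr}E_R\le2^R$. Hence $P_0\le2^R\rho_0$, where $\rho_0=(1+\bar n)^{-3}$ is the largest eigenvalue of the initial state. This is the first bound.

For the second, note that a quantum-limited amplifier of gain $1+\epsilon_i$ maps the identity operator to $1/(1+\epsilon_i)$ times itself. Any state leaving the attenuators is bounded by the identity, so $\Phi_a(|\psi\rangle\langle\psi|)\le p$ whenever $\|\psi\|\le1$. We claim that, for some such $\psi$,
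\[
E_j\le1-z_j+z_j|\psi\rangle\langle\psi|,\qquad z_j=(1-p)^j .
\]
This holds for $j=0$. If it holds for $E_j$ and $E_j'$, then
\[
E_j\oplus\Phi_a(E_j')\le1-z_j+z_j\big(|\psi\rangle\langle\psi|\oplus p\big)\le1-z_{j+1}+z_{j+1}|g,\psi\rangle\langle g,\psi| ,
\]
and compression by $W$ preserves this form. Therefore $1-P_0\ge(1-p)^R(1-\rho_0)$, and $\rho_0\le1/8$ gives the second bound. For one axis the same inequality holds with $p=1/(1+\epsilon)$.

\emph{The two-pulse sequence on one axis.} Suppose that the excited populations are proportional to $q^n$, with $q=\epsilon/(1+\epsilon)$. Lowering $n$ by one preserves this shape, and so does pumping from $|a,0\rangle$. In each step a fraction $1-q$ of the excited atoms is pumped, and a fraction $1-q$ of those ends in the ground state. The fraction removed is $(1-q)^2=(1+\epsilon)^{-2}$.

\medskip\noindent\textbf{Note 3. Overlaps between commensurate wells.}

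Let $I_{mn}$ be the overlap of level $m$ at frequency $2\nu$ with level $n$ at frequency $\nu$. Integrating the product of the two Hermite generating functions gives, for a suitable choice of signs,
\[
\sum_{m,n}I_{mn}\frac{s^mt^n}{\sqrt{m!\,n!}}=\sqrt c\,\exp\Big[cst+\frac{t^2-s^2}{6}\Big],\qquad c=\frac{2\sqrt2}{3}.
\]
For even $m+n$, put $\ell=(m+n)/2$ and $k=(n-m)/2\ge0$. Write $[s^{-k}]$ for the coefficient of $s^{-k}$. Then
\begin{equation}
I_{mn}=\sqrt c\,\frac{\sqrt{m!\,n!}}{\ell!}\,[s^{-k}]\Big(c+\frac{s^{-1}-s}{6}\Big)^{\ell}=\sqrt{c\,\frac{m!}{n!}}\;P_\ell^k(c).
\label{leg}
\end{equation}
The second form is Laplace's representation of the associated Legendre function, at $\cos\theta=c$ and $\sin\theta=1/3$. We use the convention that $P_\ell^k>0$ at small $\theta$. On line $r$, we have $3k=\ell+r$.

\emph{No zeros.} Legendre's equation is
\[
\frac{d}{d\theta}\Big(\sin\theta\,\frac{dP_\ell^k}{d\theta}\Big)=\sin\theta\Big[\frac{k^2}{\sin^2\theta}-\ell(\ell+1)\Big]P_\ell^k .
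\]
For $r\ge1$ and $\sin\theta\le1/3$, the bracket is at least $(\ell+r)^2-\ell(\ell+1)>0$. The function starts as a positive multiple of $\theta^k$, with $k\ge1$, so it is positive and increasing up to $\sin\theta=1/3$. For $r=-1$ or $0$ and $m\ge1$, we use
\[
(\ell+k+1)(\ell-k)P_\ell^k=\frac{dP_\ell^{k+1}}{d\theta}+(k+1)\cot\theta\,P_\ell^{k+1}.
\]
The right side belongs to line $r+3$ and is therefore positive. The only remaining case is $I_{00}=\sqrt c$.

\emph{Large $n$.} Evaluating the coefficient in Eq.~(\ref{leg}) on the circle $s=e^{i\phi}/\sqrt2$ gives
\[
I_{mn}=\frac{\sqrt{cB}}{2\pi}\int_{-\pi}^{\pi}f(\phi)^\ell e^{ik\phi}\,d\phi,\qquad
f=\frac{8+2e^{-i\phi}-e^{i\phi}}{9},\qquad
B=\frac{\binom{2\ell}{\ell}4^{-\ell}}{\binom{2\ell}{m}(1/3)^m(2/3)^n}.
\]
Let $|r|\le3n^{1/3}$. Since $m-2\ell/3=-r/3$, both binomial probabilities are asymptotic to their peak values, and $B\to\sqrt{8/9}=c$. On the real axis, $|f|^2=1-\frac{8}{81}(1-\cos\phi)^2$, which is below one except at $\phi=0$. The integrand is $e^{\ell F+ir\phi/3}$, where
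\[
F=\ln f+\frac{i\phi}{3}=\frac{4i\phi^3-\phi^4}{81}+O(\phi^5).
\]
Near the origin, deform the contour onto short rays at angles $\pi/6$ and $5\pi/6$, joined to the real axis by arcs. The expansion shows that $\operatorname{Re}F<0$ on the arcs, so everything but the rays contributes an exponentially small amount. On the rays, $\operatorname{Re}F\le-\mathrm{const}\,|\phi|^3$. Use $\ell=(3n-r)/4$ and rescale $\phi$ by $(9/n)^{1/3}$. Dominated convergence gives, uniformly in this range of $r$,
\begin{equation}
I_{mn}=c\,(9/n)^{1/3}\Big[\mathrm{Ai}\big(r/(3n)^{1/3}\big)+o(1)\Big].
\label{airy}
\end{equation}
This proves Eq.~(\ref{overlap}). Together with positivity, it shows that $I_{mn}\ge\mathrm{const}\,(n+1)^{-1/3}$ on all four lines.

\medskip\noindent\textbf{Note 4. Duration of the fast sequence.}

Set $\hbar=\nu=1$. In the frame of the microwave field, a pulse on line $r$ has Hamiltonian $H=H_0+V$. Here $H_0$ has energies $n$ in $g$ and $2m+r$ in $a$, and
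\[
V=\Delta|a\rangle\langle a|+\tfrac12\Omega\sigma_x .
\]
We keep the couplings between all vibrational levels. Take $|\Delta|,\Omega\le1/8$, so that $\|V\|\le3/16$. Within each parity sector, the eigenvalues of $H_0$ are integers that are either simple or belong to one resonant pair. Levels that come from different integers remain at least $5/8$ apart.

\emph{The gap within a pair.} Let $P$ project onto a pair with energy $n$ and overlap $I$, and let $Q$ project onto the rest of its parity sector. There is a constant $C$, independent of $n$, such that
\[
\|(H_0-n)^{-1}Q\sigma_xP\|\le CI .
\]
To see this, expand the squared norm for either member of the pair as a sum over the other levels. Terms with energy denominators larger than $n^{1/3}$ sum to at most $n^{-2/3}$, by completeness. The remaining terms have squared overlaps $O(n^{-2/3})$ by Eq.~(\ref{airy}), and their inverse squared denominators have a bounded sum. The lower bound on $I$ from Note 3 completes the estimate.

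Eliminating $Q$ shows that $n+x$ is an eigenvalue of $H$ when $x$ is an eigenvalue of the $2\times2$ matrix $PVP+\Sigma(x)$, where
\[
\Sigma(x)=PVQ\,[Q(n+x-H)Q]^{-1}QVP .
\]
For $|x|\le1/4$ we have $\|x-V\|\le7/16$, so a Neumann series gives $\|\Sigma(x)\|\le\frac12C\Omega^2I$ and also $\|\Sigma(x)\|\le\frac12\Omega^2$. By continuity, each of the two eigenvalue branches has a solution in this interval. Each solution lies within $\frac12C\Omega^2I$ of the corresponding eigenvalue of $PVP$. Fix the peak Rabi frequency at $\Omega_0=\min[1/8,1/(2C)]$. The gap within every pair then satisfies
\[
G\ge\sqrt{\Delta^2+\Omega^2I^2}-C\Omega^2I\ge\tfrac12\sqrt{\Delta^2+\Omega^2I^2}.
\]

\emph{One pulse.} For a simple eigenvalue with gap $G(t)$, the adiabatic theorem of Ref.~\cite{JRS} bounds the amplitude for leaving the instantaneous eigenstate by
\[
\sum_{\rm ends}\frac{\|\dot H\|}{G^2}+\int\Big(\frac{\|\ddot H\|}{G^2}+7\frac{\|\dot H\|^2}{G^3}\Big)dt .
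\]
Let $w$ be the smallest value of $\Omega_0I$ for $n\le N$, so that $1/w=O(N^{1/3})$. Put $\Lambda=\sqrt{\Delta^2+w^2}$. Ramp $\Omega$ on linearly at $\Delta=-1/8$ in a time $1/\zeta$, sweep to $\Delta=1/8$ at the rate
\[
\dot\Delta=\zeta\,w^{1/2}\Lambda^{3/2},
\]
and ramp off in the same way. Each ramp has a gap of at least $1/16$ and contributes an error $O(\zeta)$. During the sweep, $G\ge\Lambda/2$ and $|\ddot\Delta|\le\frac32\zeta w^{1/2}\Lambda^{1/2}\dot\Delta$. The end terms are $O(\zeta)$, and the integral is at most a constant times
\[
\zeta w^{1/2}\int\Lambda^{-3/2}d\Delta=O(\zeta).
\]
The pulse thus exchanges every resonant pair with $n\le N$, and returns every unpaired level to itself, with error $O(\zeta)$. Its duration is $O(1/\zeta w)=O(N^{1/3}/\zeta)$.

We assume that all three sublevels stay trapped while the curvature is changed. A smooth ramp of duration $\tau$ produces a squeezing amplitude that falls faster than any power of $\tau$ \cite{Kulsrud}. Its error on levels $n\le N$ is therefore $O(N\tau^{-3})$, and $\tau=O(N^{1/3}/\zeta)$ suffices. Carrier pulses between identical wells do not affect the motion. They and the pumping pulse take times that do not depend on $N$.

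\emph{The whole sequence.} Equation (\ref{fast}) maps $n$ to at most $(n+1)/2$. As in Note 2, one cycle of ideal fast steps gives $S'\le S/2+3/2+3\epsilon$. Apply $\lceil\log_2\bar n\rceil$ such cycles. At fixed $\epsilon$, we have $S=O(2^{-j}\bar n)$ throughout cycle $j$, and $S\le6+6\epsilon$ at the end.

In cycle $j$, choose the cutoff $N_j\propto2^{-j}\bar n\,j^2/\delta$ and the pulse error $\zeta_j\propto\delta/j^2$. The ideal states are diagonal, so the errors for individual levels bound the error for the mixture. Markov's inequality bounds the population above the cutoff. With suitable constants, the trace distances of all steps add up to less than $\delta/2$. At fixed $\delta$, the total duration is
\[
\sum_jO\big(N_j^{1/3}/\zeta_j\big)=O(\bar n^{1/3})\sum_j2^{-j/3}j^{8/3}=O(\bar n^{1/3}).
\]

Since $S\le6+6\epsilon$, all but $\delta/4$ of the ideal population now lies in a finite set of levels that does not depend on $\bar n$. Each of these levels has positive weight in the thermal state with one quantum per axis. By Eq.~(\ref{upper}) and linearity, a fixed number of descending sequences brings all of them to the ground state with failure probability below $\delta/4$. The number and duration of these last steps are independent of $\bar n$.

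\end{document}
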